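\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\cut}{cut}
\DeclareMathOperator{\wir}{wir}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Osc}{Osc}
\DeclareMathOperator{\Sol}{Sol}

\title{Optimal thick embeddings of graphs into\\ symmetric spaces and homogeneous manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

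\begin{abstract}
We determine, up to a multiplicative constant, the volume needed to embed finite graphs with any prescribed thickness into a connected homogeneous Riemannian manifold. Unless the manifold is quasi-isometric to a point, a line, or the Euclidean or hyperbolic plane, the worst-case volume for graphs with $n$ vertices and edges is $n\ln n$, $n^{1+1/(D-1)}$ or $n(n/\ln n)^{1/(D-1)}$, for an explicit integer $D$. In every case it is the inverse of the separation profile. For symmetric spaces this shows that the lower bounds of Barrett and Hume are sharp at every thickness, including the logarithmic factor for $\HH^2_\R\times\R^r$. It also proves their conjecture on the split oscillator group. We show that the relation with the separation profile does not extend to all Cayley graphs.
\end{abstract}

\section{Introduction}

This paper concerns the amount of room needed to build a finite graph inside a Riemannian manifold $X$ when its vertices and edges have a definite thickness. We identify a graph $\Gamma$ with its topological realisation, write $|\Gamma|$ for its number of vertices, and call it \textbf{subcubic} if its degrees are at most $3$. A continuous map $\Gamma\to X$ is \textbf{$T$-thick} if any two disjoint cells (vertices or closed edges) have images at distance at least $T$. Its \textbf{diameter} is that of its image, and its \textbf{volume} is the measure of the $1$-neighbourhood of its image.

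For $n$-vertex graphs of bounded degree, the worst-case volume of a $1$-thick topological embedding into $\R^r$, $r\geq3$, has order $n^{1+1/(r-1)}$. This is due to Kolmogorov--Barzdin \cite{KB} for $r=3$. In general it was proved by Gromov--Guth \cite{GG} up to logarithms, and by Guth--Portnoy in the appendix to \cite{BH}.

Barrett and Hume \cite{BH} studied the problem in a symmetric space $X=K\times\R^r\times M$, where $K$ is compact and $M$ is of non-compact type. When $M=\HH^q_F$ has rank one, put $Q=(q+1)\dim_\R F-2$. The following theorem collects their upper bounds together with a recent one of Nenadov and Schillewaert \cite{NS}, which improves on work of Kalifa \cite{Ka} for the Heisenberg group.

\begin{theorem}[\cite{BH,NS}]\label{thm:known}
Let $\Gamma$ have $n$ vertices and degrees at most $d$, and suppose $r+\dim M\geq3$. With constants depending on $X$ and $d$, there is a topological embedding $\Gamma\to X$ which is
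\begin{enumerate}
\item[(i)] $\varepsilon$-thick for some $\varepsilon>0$, of volume $\leq Cn\ln(1+n)$, if $M$ has rank at least $2$;
\item[(ii)] $1$-thick, of volume $\leq Cn^{1+1/(Q+r-1)}$, if $M=\HH^q_\R$;
\item[(iii)] $1$-thick, of volume $\leq Cn^{1+1/(Q+r-1)}\ln(1+n)^{1/(Q+r-2)}$, if $M=\HH^q_F$ with $F\neq\R$.
\end{enumerate}
\end{theorem}

The lower bounds for expanders in \cite[Theorems 1.5 and 1.7]{BH} differ from these by a power of $\ln n$ in case (iii) and for $M=\HH^2_\R$. In case (i) the bounds agree, but the thickness cannot be prescribed.

\subsection{Thick embeddings into symmetric spaces}

We close these gaps, and remove the dependence on the degree.

\begin{theorem}\label{thm:sym}
Let $X=K\times\R^r\times M$, with $M$ non-trivial and $r+\dim M\geq3$, and let $T>0$. There is $C=C(X,T)$ such that every finite graph $\Gamma$ with $|V\Gamma|+|E\Gamma|=n$ has a $T$-thick topological embedding into $X$ of volume at most
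\[
\begin{cases}
Cn\ln(1+n)&\text{if $M$ has rank at least $2$},\\
Cn^{1+1/r}\ln(1+n)^{-1/r}&\text{if }M=\HH^2_\R,\\
Cn^{1+1/(Q+r-1)}&\text{if $M$ has rank one and $Q\geq2$}.
\end{cases}
\]
\end{theorem}

These functions are exactly the lower bounds of \cite{BH}. Parts (ii) and (iii) of Theorem \ref{thm:known} are proved by working near the product of $\R^r$ with a horosphere. The second line of Theorem \ref{thm:sym} cannot be reached that way, since expanders need volume $n^{1+1/r}$ in $\R^{r+1}$.

\subsection{Thick embeddings into homogeneous manifolds}

Theorem \ref{thm:sym} is a special case of a classification for all homogeneous manifolds. A simply connected Lie group is \textbf{triangulable} if its adjoint representation is triangular over $\R$. Every connected Lie group, and hence every connected homogeneous Riemannian manifold, is quasi-isometric to a triangulable group $G$ \cite[Lemma 6.7]{Co}.

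Call $G$ \textbf{two-sided} if $\ad(a)$ has eigenvalues of both signs for some $a$ in its Lie algebra $\fg$. Call it \textbf{one-sided} if it is neither two-sided nor nilpotent. This is the algebraic dichotomy of Hume--Mackay--Tessera \cite{HMT2}. In the one-sided case the non-zero weights of $\ad$ are positive multiples of one another, and their common kernel $\fn$ is nilpotent. Thus $G=N\rtimes_A\R$, where $A$ is a derivation of $\fn$ with non-negative eigenvalues. We write $\fn=\fn_0\oplus\fn_+$, where the subalgebra $\fn_0$ is the generalised kernel of $A$ and the ideal $\fn_+\neq0$ is the sum of the other generalised eigenspaces. We call $G$ \textbf{critical} if it is one-sided and $\dim\fn_+=1$.

\begin{definition}\label{def:W}
Let $G$ be one-sided. A \textbf{letter} is either a vector of $\fn_+$, which has weight $1$, or a vector $A^jU$ with $U\in\fn_0$ and $j\geq0$, which has weight $j+1$. Let $\fn^i$ be spanned by the letters and iterated brackets of letters of total weight at least $i$. If instead $G$ is nilpotent, let $\fn=\fg$ and let $(\fn^i)_{i\geq1}$ be its lower central series. In both cases put $D=\sum_{i\geq1}\dim\fn^i$. For triangulable $G$ of dimension at least $3$, define
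\[
W(n)=\begin{cases}
n\ln(1+n)&\text{if $G$ is two-sided},\\
n\,\bigl(n/\ln(1+n)\bigr)^{1/(D-1)}&\text{if $G$ is critical},\\
n^{1+1/(D-1)}&\text{otherwise}.
\end{cases}
\]
\end{definition}

\begin{theorem}\label{thm:ub}
Let $X$ be a connected homogeneous Riemannian manifold which is not quasi-isometric to a point, $\R$, $\R^2$ or $\HH^2_\R$. Let $W$ be the function associated to a triangulable group quasi-isometric to $X$. For every $T>0$ there is $C=C(X,T)$ such that every finite graph $\Gamma$ with $|V\Gamma|+|E\Gamma|=n$ has a $T$-thick topological embedding into $X$ with volume at most $CW(n)$ and diameter at most $CW(n)/n$.
\end{theorem}

Write $\cut(\Gamma)$ for the least number of vertices whose removal leaves no component with more than $|\Gamma|/2$ vertices, and $h(\Gamma)$ for the vertex Cheeger constant.

\begin{theorem}\label{thm:lb}
Let $X$ and $W$ be as in Theorem \ref{thm:ub}. For all $T>0$ and $d$ there is $c>0$ such that every $T$-thick topological embedding into $X$ of a finite graph $\Gamma$ with degrees at most $d$ has volume at least $cW(\cut(\Gamma))$. In particular, if $h(\Gamma)\geq\delta>0$, the volume is at least $c'W(|\Gamma|)$, where $c'=c'(X,T,d,\delta)>0$.
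\end{theorem}

The four exceptions are unavoidable. A sufficiently thick copy of $K_5$ in one of them would give a map $K_5\to\R^2$ under which disjoint edges have disjoint images, contrary to the van Kampen--Flores theorem.

No unimodularity is assumed. For example, if $G=\R^3\rtimes_A\R$, where $A$ is the sum of a nilpotent $2\times2$ Jordan block and the scalar $1$, then $W(n)=n^{4/3}\ln(1+n)^{-1/3}$. The split oscillator group $\Osc=\mathrm{Heis}\rtimes_{(1,-1,0)}\R$ is two-sided, so we obtain \cite[Conjecture 7.2]{BH} at every thickness.

\begin{corollary}\label{cor:osc}
For all $T>0$ and $d$ there is $C$ such that every finite graph $\Gamma$ with degrees at most $d$ has a $T$-thick topological embedding into $\Osc$ of volume at most $C|\Gamma|\ln(1+|\Gamma|)$.
\end{corollary}

\subsection{Coarse wirings}

As in \cite{BH}, the proofs pass through a discrete problem. A \textbf{coarse $k$-wiring} of $\Gamma$ into a graph $Y$ sends vertices to vertices, at most $k$-to-one, and edges to walks joining the images of their ends, with each edge of $Y$ lying on at most $k$ of the walks. Its volume is the number of vertices in its image. Let $\wir^k_Y(n)$ be the least volume which suffices for coarse $k$-wirings into $Y$ of all subcubic graphs with at most $n$ vertices. The \textbf{separation profile} $\sep_Y(n)$ of \cite{BST} is the maximum of $\cut(F)$ over subgraphs $F\leq Y$ with $|F|\leq n$. As usual, $f\lesssim g$ means that $f(n)\leq Cg(Cn)+C$ for some $C$, and $\simeq$ is the associated equivalence.

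Barrett and Hume ask which graphs satisfy $\sep_Y(\wir^k_Y(n))\simeq n$ \cite[Question 7.3]{BH}.

\begin{theorem}\label{thm:wir}
Let $Y$ be a bounded degree graph quasi-isometric to a connected homogeneous Riemannian manifold, but not to a point or a line. Then $\sep_Y(\wir^k_Y(n))\simeq n$ for all large $k$. If $Y$ is quasi-isometric to $\HH^2_\R$, then $\wir_Y^k(n)\simeq\exp(n)$ for all large $k$.

On the other hand, there is a Cayley graph $Y$ of a finitely generated group such that $\sep_Y(\wir^k_Y(n))\not\simeq n$ for every $k$.
\end{theorem}

The lower bound for $\HH^2_\R$ in \cite{BH,HHKL} is $\exp(n^{1/2})$. The improvement is a short consequence of a theorem of Dvo\v r\'ak and Norin \cite{DN}.

There are three constructions. Section \ref{sec:thick} turns coarse wirings into maps of arbitrary thickness, provided $k$ does not grow when the group is discretised more coarsely. Section \ref{sec:thin} wires graphs into nilpotent and one-sided groups along a tree, in such a way that only single-commodity flows have to be made integral. Section \ref{sec:osc} treats $\Osc$, where we remove congestion by sliding paths along the centre. The lower bounds are in Section \ref{sec:lb}.

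We use the Chernoff--Hoeffding inequalities and the Lov\'asz local lemma \cite{AS}. The latter says that finitely many events determined by independent variables can all be avoided if each has probability at most $p$, each shares variables with at most $\Delta$ others, and $ep(\Delta+1)\leq1$.

\section{From coarse wirings to maps of any thickness}\label{sec:thick}

A \textbf{net graph} of a left-invariant Riemannian metric on a Lie group $G$ has as vertices a maximal $1$-separated subset of $G$, with an edge between points at distance at most $3$. It has bounded degree and is quasi-isometric to $G$. For a net graph $Y$ we fix a Borel nearest-point map $q:G\to VY$. Applying $q$ at unit intervals along a path of length $s$, and erasing loops, gives a path in $Y$ of length at most $s+1$. We call it the \textbf{shadow} of the original path.

Let $G=N\rtimes_A\R$, where $N$ is simply connected and nilpotent of dimension $m\geq2$, and $A$ is any derivation of $\fn$. We write elements as $y=xa^t$ with $x\in N$, where $a^t\exp(U)a^{-t}=\exp(e^{tA}U)$. We call $\pi(y)=x$ the \textbf{projection} and $t(y)=t$ the \textbf{height} of $y$. Paths $s\mapsto ya^s$ are \textbf{vertical}.

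Choose a basis $E_1,\dots,E_m$ of $\fn$ adapted to the lower central series, with depths $1=e_1\leq\dots\leq e_m$. For $\lambda\geq1$ put $E_i^\lambda=\lambda^{e_i}E_i$. Let $g_\lambda$ be the left-invariant metric on $G$ in which $E_1^\lambda,\dots,E_m^\lambda,\partial_t$ are orthonormal. Note that $g_\lambda\leq g_1$.

\begin{proposition}\label{prop:thick}
For all $k$ and $T$ there are $\lambda$ and $C$ with the following property. Suppose that a subcubic graph $\Gamma$ without isolated vertices has a coarse $k$-wiring, of volume $V$ and diameter $\Delta$, into a net graph of $g_\lambda$. Then there is a $T$-thick map $\Gamma\to(G,g_1)$ of total length at most $CV$ and diameter at most $C(\Delta+1)$.
\end{proposition}

We perturb the wiring at random, as in \cite{GG,NS}. Only the $N$ directions can be magnified, so we also assign different horizontal directions to different heights.

\begin{proof}
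Use the coordinates $(s,t)\mapsto\exp(\sum s_iE^\lambda_i)a^t$. The structure constants of $\fg$ in the basis $E_i^\lambda,\partial_t$ are polynomials in $1/\lambda$. So in these coordinates the group laws and the metrics $g_\lambda$ form a smooth family over $1/\lambda\in[0,1]$, and all estimates on balls of bounded radius are uniform in $\lambda$. In particular the degree of the net graph $Y$ is bounded independently of $\lambda$. Until $\lambda$ is chosen, ``bounded'' and $O(\cdot)$ refer to constants depending only on $G,k,T$.

Erase loops in the wiring and subdivide every edge of $\Gamma$ into at least three edges. We obtain a graph $\Gamma'$ with $O(V)$ vertices, and a map $f:V\Gamma'\to VY$ with fibres of bounded size, which sends adjacent vertices to equal or adjacent vertices. It suffices to extend a perturbation of $f$ so that disjoint edges of $\Gamma'$ stay at $g_1$-distance at least $T$.

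Move $f(v)$ vertically a bounded distance to a point $\bar y_v$ whose height is a multiple of $(m+1)T$. Put $y_v=\bar y_vx_v$, where the $x_v$ are independent and uniform in the unit coordinate cube of $N$. Orient the edges of $\Gamma'$. For an edge $vw$ write
\[
y_v^{-1}y_w=ua^s,\qquad u=\exp(s_1E_1^\lambda)\cdots\exp(s_mE_m^\lambda),
\]
where $s$ and the $s_i$ are bounded. Its \textbf{corners} are $c_0=y_v$ and $c_i=c_{i-1}\exp(s_iE_i^\lambda)$. Route the edge as follows:
\[
c_0\to c_0a^T\to c_1a^T\to c_1a^{2T}\to c_2a^{2T}\to\dots\to c_ma^{mT}\to c_ma^s=y_w.
\]
The $i$th horizontal piece is $\sigma\mapsto c_{i-1}\exp(\sigma E_i^\lambda)a^{iT}$, and the other pieces are vertical.

Call a pair of disjoint edges $vw,v'w'$ bad if their routes are at $g_1$-distance less than $T$. This is possible only if $f(v)$ and $f(v')$ are at bounded $g_\lambda$-distance. Hence each bad event shares variables with boundedly many others. To estimate its probability, translate by $\bar y_v^{-1}$, so that both routes lie in a bounded set of coordinates.

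Two points of this set at $g_1$-distance less than $T$ have heights differing by less than $T$, and projections at coordinate distance $O(1/\lambda)$. Suppose the two routes contain such points. If one of the points is on a vertical piece, its projection is the projection of a corner. If both are on horizontal pieces, these pieces have the same height. They therefore have the same index $i$, and they project into left cosets of the same one-parameter subgroup. Sliding both points along these cosets, we can move one of them to the projection of a corner. In either case, the projection of a corner of one route is within $O(1/\lambda)$ of one of boundedly many curves of bounded length which are determined by the other route.

The two routes are independent. Moreover, the projection of each corner has bounded density. Indeed, $(x_v,u)$ has bounded density and bounded support, and for fixed $u$ the element $\bar y_v^{-1}c_i$ is a right translate of $x_v$ in the unimodular group $N$. The $O(1/\lambda)$-neighbourhood of a curve of bounded length in $\R^m$ has measure $O(\lambda^{1-m})$. So each bad event has probability $O(1/\lambda)$, and for large $\lambda$ the local lemma avoids them all. With $\lambda$ now fixed, each route has bounded $g_1$-length and stays at bounded distance from $f(v)$. This gives the bounds on length and diameter.
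\end{proof}

\section{Coarse wirings into nilpotent and one-sided groups}\label{sec:thin}

In this section we prove the following. The order of the quantifiers is what allows Proposition \ref{prop:thick} to be applied.

\begin{theorem}\label{thm:thin}
Let $G$ be nilpotent or one-sided, with $\dim G\geq3$. There is $k=k(G)$ such that, for every net graph $Y$ of every left-invariant Riemannian metric on $G$, each subcubic graph with $n$ vertices has a coarse $k$-wiring into $Y$ of volume at most $C_YW(n)$ and diameter at most $C_YW(n)/n$.
\end{theorem}

Throughout the section, $C$ depends only on $G$, and subscripts record any further dependence.

\subsection{Boxes and paths}\label{sec:boxes}

In the one-sided case we normalise $\tr A=1$. If $\mu$ is a Haar measure on $N$, then $e^{-t}d\mu\,dt$ is a left Haar measure on $G$. Lengths refer to a fixed left-invariant metric in which $\partial_t$ is a unit vector orthogonal to $\fn$. In the nilpotent case we read $N=G$, $\pi=\mathrm{id}$, $A=0$ and $t\equiv0$, and regard every vector as a letter of weight $1$.

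Put $N_0=\exp\fn_0$ and $N^j=\exp\fn^j$. Every bracket of letters lies in $\fn_0$ or in $\fn_+$, so Definition \ref{def:W} gives
\begin{equation}\label{eq:filt}
[\fn^i,\fn^j]\subset\fn^{i+j},\qquad A\fn^j\subset\fn^j,\qquad A(\fn^j\cap\fn_0)\subset\fn^{j+1},
\end{equation}
and $\fn^j=0$ for large $j$. If $\fn_0\neq0$, then $\fn_0\not\subset\fn^2$. Otherwise $\fn_0=[\fn_0,\fn_0]+A\fn_0$, and \eqref{eq:filt} would put $\fn_0$ in every $\fn^j$. If $\fn_0=0$, then $\fn^2=[\fn,\fn]\neq\fn$. In the critical case $\fn_+$ is a one-dimensional ideal of a nilpotent algebra. It is therefore central, and $\fn=\fn_0\times\fn_+$.

Choose a basis $U_1,\dots,U_m$ of $\fn$ and degrees $k_i$ such that $\fn^j$ is spanned by the $U_i$ with $k_i\geq j$. Then $D=\sum k_i\geq2$. In the critical case let $U_m$ span $\fn_+$ and let the other vectors span $\fn_0$. By the previous paragraph we may take $k_1=1$. The first exponential coordinate is then a homomorphism $\ell:N\to\R$. Let $L$ be its kernel.

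For large $R$ put $w_i(R)=R^{k_i}$, except that $w_m(R)=R\ln R$ in the critical case. Define
\[
\Bigl\|\sum s_iU_i\Bigr\|_R=\max_i\frac{|s_i|}{w_i(R)},\qquad v(R)=\prod_iw_i(R),\qquad c(R)=\frac{v(R)}R.
\]
Thus $c(R)$ is $R^{D-1}\ln R$ in the critical case and $R^{D-1}$ otherwise, and $W(c(R))\asymp v(R)$. Let $d_R$ be the left-invariant path metric on $N$ given by $\|\cdot\|_R$, with closed balls $B_R(x,r)$.

In the exponential coordinates $s_i/w_i(R)$, the group law is polynomial and triangular, and by \eqref{eq:filt} its coefficients are bounded independently of $R$. Hence $B_R(1,r)$ lies between the coordinate cubes of radii $r$ and $C_r$. Writing $\mu_L$ for a Haar measure on $L$, we have
\begin{gather}
\mu(B_R(1,r))\asymp_r v(R),\qquad \mu_L(L\cap B_R(1,r))\asymp_r c(R),\label{eq:vol}\\
2d_{2R}\leq d_R\leq Cd_{2R},\qquad|\ell(x)-\ell(x')|\leq R\,d_R(x,x').\label{eq:scale}
\end{gather}

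Put $\kappa(t)=1+e^t/\ln R$ in the critical case. Otherwise every eigenvalue of $A$ is less than some $\theta\in(0,1)$, and we put $\kappa(t)=1+e^{\theta t}$. Then
\begin{equation}\label{eq:lip}
\text{at height $t$, where $|t|\leq rR$, the map $\pi:G\to(N,d_R)$ has $\|d\pi\|\leq C_r\kappa(t)/R$.}
\end{equation}
Indeed, $d\pi$ kills $\partial_t$ and sends $U\in\fn$ to $e^{tA}U$. For $U\in\fn_+$ the bound follows from the choice of $\kappa$. For $U\in\fn_0$, the terms of the finite sum $\sum t^jA^jU/j!$ lie in $\fn^{j+1}$, so their norms are at most $C|t|^jR^{-j-1}|U|$.

We record one consequence. For a net graph and $-r\leq j\leq\ln R$,
\begin{equation}\label{eq:count}
\#\{\text{vertices }y:\ t(y)\in[j,j+1],\ \pi(y)\in B_R(x,r)\}\leq C'v(R)e^{-j},
\end{equation}
where $C'$ depends only on $r$ and on the metric defining the net. To see this, take disjoint balls of a fixed small radius about these vertices. Since $\kappa\leq CR$ there, \eqref{eq:lip} shows that they project into a $d_R$-ball of bounded radius. Now compare Haar measures.

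\begin{lemma}\label{lem:reach}
Let $u\in B_R(1,r)$, and in the critical case assume $u\in N_0$. Then $1$ is joined to $u$ by a path of length at most $C_rR$ on which $t\leq0$.
\end{lemma}

\begin{proof}
In the critical case we work inside $N_0\rtimes\R$. Say that an element of $N$ is cheap if it can be reached from $1$ by a path of length $O(R)$ on which $t\leq0$. Inverses and bounded products of cheap elements are cheap. If $u$ is cheap then so is $a^{-R}ua^R$: descend by $R$, follow the translated path, and ascend.

We claim that if $U$ is a fixed letter or bracket of letters of weight $j$, and $|s|\leq R^j$, then some cheap element is congruent to $\exp(sU)$ modulo $N^{j+1}$. For letters of weight $1$, take $\exp(sU)$ itself.

Next consider a letter $A^jU$ with $U\in\fn_0$ and $j\geq1$, and let $|s|\leq R^{j+1}$. By induction there is a cheap $u\in N_0$ congruent to $\exp(-sR^{-1}A^{j-1}U)$ modulo $N^{j+1}$. By \eqref{eq:filt} and the Baker--Campbell--Hausdorff formula,
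\[
a^{-R}ua^Ru^{-1}\equiv\exp(-RA\log u)\equiv\exp(sA^jU)\pmod{N^{j+2}}.
\]
The left side is cheap and lies in $N_0$.

Finally, for a bracket $[U,U']$, where $U$ has weight $j$, take the group commutator of the elements provided for $\exp(R^jU)$ and $\exp(sR^{-j}U')$. This proves the claim.

We prove the lemma for $u\in N^j$ by downward induction on $j$. The letters and brackets of weight $j$ span $\fn^j/\fn^{j+1}$, and the coordinates of $\log u$ in this quotient are $O_r(R^j)$. So there is a cheap $u'$ with $(u')^{-1}u\in N^{j+1}$. By \eqref{eq:lip} we have $(u')^{-1}u\in B_R(1,C_r)$, and the induction hypothesis applies.
\end{proof}

The next lemma is the source of the logarithmic saving. In the critical case, motion in the $\fn_+$ direction is shared between about $\ln R$ different heights.

\begin{lemma}\label{lem:paths}
For $R$ large and $u\in B_R(1,r)$ there is a random path $\gamma_u$ from $1$ to $u$, depending measurably on $u$, with the following properties.
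\begin{enumerate}
\item[(a)] Every point $y$ of $\gamma_u$ satisfies $-C_rR\leq t(y)\leq\frac12\ln R$, $d_R(1,\pi(y))\leq C_r$ and $\ell(\pi(y))\geq\min\{0,\ell(u)\}-R/2$.
\item[(b)] The expected length of $\gamma_u$ is at most $C_rR$. For each $j\in\R$, the expected length of its part with heights in $[j,j+1]$ is at most $C_rRe^{-j}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that Lemma \ref{lem:reach} applies to $u$. Since $\ell$ kills $A\fn_0$, the function $\ell\circ\pi$ is Lipschitz along paths on which $t\leq0$. So there is $\eta=\eta(G)>0$ such that $|\ell\circ\pi|\leq R/2$ on the paths which Lemma \ref{lem:reach} provides for elements of $B_{\eta R}(1,1)$. For a suitable integer $p\leq C_r$, the element $\exp(\frac1p\log u)$ lies in $B_{\eta R}(1,1)$. Concatenate $p$ translates of its path. The result has length at most $C_rR$ and non-positive height, which gives (b). Part (a) follows from \eqref{eq:lip} and the choice of $\eta$. All these paths are given by explicit formulae, which are measurable in $u$.

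In the critical case write $u=u_0\exp(bU_m)$, where $u_0\in N_0\cap B_R(1,r)$ and $|b|\leq rR\ln R$. Go to $u_0$ as above. Choose $s$ uniformly in $[0,\frac12\ln R]$, ascend to $u_0a^s$, follow $\sigma\mapsto u_0\exp(\sigma U_m)a^s$ to $ua^s$, and descend. Part (a) is clear. The horizontal piece has length at most $C_re^{-s}R\ln R$, and $s\in[j,j+1]$ has probability at most $2/\ln R$. The vertical pieces have total length at most $\ln R$, and they lie at heights where $e^t\leq\sqrt R$. This gives (b).
\end{proof}

\subsection{A tree of hubs}

We now build a network on the pattern of Leiserson's fat-trees \cite{Le}. The nodes at scale $R$ are placed where $\ell$ is comparable to $R$, which keeps different scales apart. The grouping of mass along a spanning tree is a standard device in routing, see \cite{CKS}. Averaging over translates of a path is used in polynomial growth in \cite{Ka,NS}.

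\begin{proof}[Proof of Theorem \ref{thm:thin}]
Let $R_j=2^jR_0$, where $R_0$ will be chosen large in terms of $Y$. Abbreviate $d_{R_j}$ and $B_{R_j}$ to $d_j$ and $B_j$. Until $R_0$ is chosen, no constant depends on it.

\medskip\noindent\textbf{The tree.}
Let $J\geq0$ be least such that $L\cap B_J(1,1)$ contains a set $P_0$ of $n$ points which is $1$-separated for $d_0$. A maximal separated set gives a covering by unit balls, so \eqref{eq:vol} yields
\begin{equation}\label{eq:J}
c(R_J)\leq Cn\,c(R_0).
\end{equation}
Identify $V\Gamma$ with $P_0$. For $1\leq j\leq J+2$, let $P_j$ be a maximal subset of $P_{j-1}$ which is $1$-separated for $d_j$. By \eqref{eq:scale}, $P_{J+2}$ is a single point. The nodes of the tree are the pairs $(p,j)$ with $p\in P_j$. As the parent of $(p',j-1)$ choose any $(p,j)$ with $d_j(p,p')\leq1$.

By \eqref{eq:scale}, the leaves below $(p,j)$ lie in $B_j(p,2)$. Packing estimates in $L$, using \eqref{eq:vol}, give three bounds. Each node has at most $C$ children. We have $|P_j|\leq Cc(R_J)/c(R_j)$. Finally, for a suitable $C_0=C_0(G)\geq1$, the number of half-edges of $\Gamma$ at the leaves below $(p,j)$ is at most
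\[
n_j:=\lceil C_0\,c(R_j)/c(R_0)\rceil.
\]

\medskip\noindent\textbf{Hubs and ports.}
The hub of the node $\nu=(p,j)$ is
\[
H_\nu=B_j(p\exp(4R_jU_1),1)\subset N.
\]
On it we have $3R_j\leq\ell\leq5R_j$. The set $q(H_\nu)$ spans a connected subgraph of $Y$, which has at most $C_Yv(R_j)$ vertices by \eqref{eq:lip} and \eqref{eq:count}. Take a spanning tree of it, and a walk which traverses each edge of this tree twice.

Give $H_\nu$ the uniform measure of total mass $n_j$, and push it forward by $q$. Split this measure, in the order in which the walk first visits the vertices, into $n_j$ consecutive portions of mass $1$, dividing atoms where necessary. The $i$th \textbf{port} of $\nu$ is located at the vertex where the $i$th portion starts. Different ports may share a location. Transporting every portion to or from its port along the walk puts load at most $2$ on each edge.

For a large constant $C_1=C_1(G)$, define
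\[
Z_\nu=\{y\in G:\ |t(y)|\leq C_1R_j,\ d_j(p,\pi(y))\leq C_1,\ \ell(\pi(y))\geq R_j/2\}.
\]
If $y\in Z_\nu$, then $R_j/2\leq\ell(\pi(y))\leq C_1R_j$. So $y$ determines $j$ up to $C$ choices, and then $p$ up to $C$ choices. Thus every point lies in at most $C$ of the sets $Z_\nu$.

\medskip\noindent\textbf{Claim:}
\emph{Suppose $R_0$ is large. Let $\nu'$ be a child of $\nu=(p,j)$, and place at most $n_{j-1}$ tokens on the ports of $\nu$, at most two on each. Then the tokens can be moved to distinct ports of $\nu'$ along paths in $Y$ which have their vertices in $Z_\nu$, use each edge at most $7$ times, and have total length at most $C_Yv(R_j)$.}

\begin{proof}[Proof of Claim]
We first move the tokens at random. Each token travels along the walk to a random vertex of the portion belonging to its port. It then picks a uniform point $x\in H_\nu$ in the fibre of $q$ over that vertex. Summed over the tokens, the laws of $x$ are at most $2n_j$ times the uniform probability measure on $H_\nu$. The token next picks an independent uniform point $x'\in H_{\nu'}$, and follows the shadow of $x\gamma_u$. Here $u=x^{-1}x'\in B_j(1,11)$, and we use Lemma \ref{lem:paths} with $R=R_j$. Finally it travels to a port of $\nu'$, chosen in proportion to the masses of the portions at $q(x')$.

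Each port of $\nu'$ receives at most one token in expectation. The first and last stages put expected load at most $4+2$ on each edge. The expected total length is at most $C_Y(v(R_j)+n_jR_j)\leq C_Yv(R_j)$.

On $x\gamma_u$ we have $\ell\circ\pi\geq R_j$ and $t\leq\frac12\ln R_j$. Every vertex used is within distance $\rho$ of such a path or of one of the two hubs, where $\rho$ depends only on $Y$. By \eqref{eq:lip}, moving this far changes the projection by at most $C_YR_j^{-1/2}$ in $d_j$. So for large $R_0$ all the vertices used lie in $Z_\nu$. For the same reason $q(H_\nu)\subset Z_\nu$ for every node.

It remains to bound the load of the middle stage at a vertex $y$. The two hubs have $\ell$-values at least $R_j/2$ apart, so $\gamma_u$ has length at least $1$. If the shadow contains $y$, then $x\gamma_u$ therefore has length at least $1$ inside the ball $B$ of radius $\rho+1$ about $y$. For any $z\in G$, the set $\{x\in N:xz\in B\}$ has measure at most $C_Ye^{t(y)}$, and it is empty unless $|t(z)-t(y)|\leq\rho+1$. By Fubini's theorem and Lemma \ref{lem:paths}(b), for each $u$,
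\[
\mathbb E\int_N\mathrm{length}(x\gamma_u\cap B)\,d\mu(x)\leq C_YR_j.
\]
When $x$ and $x'$ are uniform, the pair $(x,u)$ has density at most $Cv(R_j)^{-2}$, and $u$ ranges over a set of measure at most $Cv(R_j)$. The expected number of shadows through $y$ is therefore at most
\[
2n_j\cdot\frac{C_YR_j}{v(R_j)}\leq\frac{C_Y}{c(R_0)}.
\]
This is at most $1$ when $R_0$ is large.

Taking expectations gives a fractional single-commodity flow in the subgraph of $Y$ spanned by its vertices in $Z_\nu$. The supplies are integers, the edges have capacity $7$, and each port of $\nu'$ is a sink of capacity $1$. By the integrality theorem for minimum-cost flows, there is an integral flow satisfying the same constraints whose total length is no greater. Decompose it into paths.
\end{proof}

\noindent\textbf{The wiring.}
Fix $R_0$ as in the claim. Give each edge of $\Gamma$ its own port of the root, and put there one token for each of its two half-edges. Working down the tree, use the claim to move to each child the tokens belonging to the leaves below it. At a leaf $\nu=(p,0)$, bring the at most three tokens to a common vertex of $q(H_\nu)$ inside the spanning tree, and map $p$ to this vertex. The trajectories of the two tokens of an edge form a walk joining the images of its ends.

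The sets $Z_\nu$ have multiplicity at most $C$, and each node has at most $C$ children. So this is a coarse $k$-wiring with $k=k(G)$. Its volume is at most
\[
C_Y\sum_{j\leq J+2}|P_j|\,v(R_j)\leq C_Yc(R_J)\sum_{j\leq J+2}R_j\leq C_Yv(R_J).
\]
Every $Z_\nu$ projects into $B_J(1,C)$ and has heights $O(R_J)$. By Lemma \ref{lem:paths}(b), the diameter is therefore at most $C_YR_J$. Finally, \eqref{eq:J} gives $R_J\leq C_YW(n)/n$ and $v(R_J)\leq C_YW(n)$.
\end{proof}

\section{Coarse wirings into two-sided groups}\label{sec:osc}

For $\alpha>0$ let $\Sol_\alpha=\R^2\rtimes_{(1,-\alpha)}\R$. The following reduction is from \cite{HMT2}. We include the short argument.

\begin{lemma}\label{lem:sub}
A two-sided group has a closed subgroup isomorphic to $\Osc$ or to some $\Sol_\alpha$.
\end{lemma}

\begin{proof}
Let $U_+$ and $U_-$ be eigenvectors of some $\ad(a)$, with a positive and a negative eigenvalue respectively. They lie in the nilpotent algebra $[\fg,\fg]$. Choose them to maximise the sum of their depths in its lower central series. If they commute, then with $a$ they span the Lie algebra of some $\Sol_\alpha$. Otherwise $Z=[U_+,U_-]$ is an eigenvector deeper than both. By maximality its eigenvalue is $0$ and $[Z,U_\pm]=0$, so $a,U_+,U_-,Z$ span the Lie algebra of $\Osc$. Connected Lie subgroups of a simply connected solvable group are closed and simply connected.
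\end{proof}

\begin{theorem}\label{thm:two}
Let $Y$ be a net graph of $\Osc$ or of $\Sol_\alpha$. There are $k$ and $C$ such that every subcubic graph with $n$ vertices has a coarse $k$-wiring into $Y$ of volume at most $Cn\ln(1+n)$ and diameter at most $C\ln(1+n)$.
\end{theorem}

For $\Sol_\alpha$ this is known. Wirings with these bounds into the lamplighter group are constructed in \cite[Theorem 1.18 and \S3]{BH}. That group is quasi-isometric to the Diestel--Leader graph $\mathrm{DL}(2,2)$, which embeds quasi-isometrically in $\Sol_\alpha$ \cite[Theorem 3.1]{HMT2}.

For $\Osc$, we first choose random routes whose congestion is bounded on average over central segments of length about $\ln n$. The next lemma removes the averaging. It adapts the iterated local lemma of Leighton--Maggs--Rao \cite{LMR} (see also \cite{Ro}), with the central coordinate in the role of time.

\begin{lemma}\label{lem:slide}
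Let $P$ be a finite set. For $p\in P$ and $t\in\{0,\dots,m\}$, let $b(p,t)$ be a label and $\zeta(p,t)$ a real number, with $b(p,\cdot)$ injective for each $p$. Say that $\zeta$ has \textbf{type} $(w,M)$ if, for every label $b$ and integer $z$, at most $M$ pairs satisfy
\[
b(p,t)=b\quad\text{and}\quad z\in[\zeta(p,t),\zeta(p,t)+w).
\]
Suppose $\zeta$ has type $(w,M)$, where $w$ is a power of $2$ and $M\geq w$. Then there are $1$-Lipschitz functions $\omega_p:[0,m]\to[0,w]$ such that $\zeta(p,t)+\omega_p(t)$ has type $(1,CM/w)$, where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
We show that, if $w$ exceeds an absolute constant, then adding suitable $\frac1{2w}$-Lipschitz functions with values in $[0,w/2]$ produces type
\[
\bigl(w/2,\ (1+4w^{-1/3})M/2\bigr).
\]
The lemma follows by iterating until $w$ is bounded. Indeed, the Lipschitz constants sum to at most $1$, the amplitudes sum to at most the original $w$, and the product of the factors $1+4w^{-1/3}$ is bounded.

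Divide $\R$ into half-open blocks of length $w^3$, and each block into $w$ sub-blocks of length $w^2$. For each $p$ and each block, choose independently and uniformly a value in $\{0,w/2\}$ and a sub-block. Within a block, let $\omega_p$ equal the value of the preceding block before the chosen sub-block, equal the value of this block after it, and be linear in between.

Fix $(b,z)$. Each new interval $[\zeta+\omega_p,\zeta+\omega_p+w/2)$ lies in the old interval $[\zeta,\zeta+w)$. So only the pairs counted before can be counted now. There are at most $M$ of these. They have distinct $p$, so they behave independently. Each is counted with probability at most $\frac12+\frac1w$, because $\omega_p(t)$ is uniform on $\{0,w/2\}$ unless $t$ lies in the chosen sub-block. By Hoeffding's inequality, the new count exceeds $(\frac12+2w^{-1/3})M$ with probability at most
\[
\exp(-2Mw^{-2/3})\leq\exp(-2M^{1/3}).
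\]

This event involves the choices for at most $2M$ pairs consisting of some $p$ and a block. Each such choice affects at most $2w^3$ integers $t$, and each old interval contains $w$ integers. Hence the event shares variables with at most $4Mw^4\leq4M^5$ others. Since $M\geq w$ is large, the local lemma applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:two} for $\Osc$]
We use coordinates in which
\begin{gather*}
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy'),\\
a^t(x,y,z)a^{-t}=(2^tx,2^{-t}y,z).
\end{gather*}
The elements $Z(s)=(0,0,s)$ are central. A point $(x,y,z)a^t$ of integer height can be written uniquely as $a^t(i,j,\zeta)(x',y',0)$, with $i,j\in\Z$ and $x',y'\in[0,1)$. Explicitly,
\[
i=\lfloor2^{-t}x\rfloor,\qquad j=\lfloor2^ty\rfloor,\qquad\zeta=z-i(2^ty-j).
\]
Call $(t,i,j)$ its \textbf{fibre} and $\zeta$ its \textbf{position}. Multiplication by $Z(s)$ preserves the fibre and adds $s$ to the position. A \textbf{cell} is the set of points with a given fibre and a given value of $\lfloor\zeta\rfloor$. A ball of bounded radius meets boundedly many cells, since the cells at each height are disjoint left translates of one bounded set with non-empty interior in the Heisenberg group.

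\medskip\noindent\textbf{Random routes.}
Let $m\geq1$ be least such that $\Lambda=2^m$ satisfies $\Lambda^2\geq n$. Send the vertices of $\Gamma$ to distinct points $(\xi,0,l)$, with integers $0\leq\xi,l<\Lambda$. Following Valiant and Brebner \cite{VB}, give each edge an independent random midpoint $(x,0,z)$, with $(x,z)$ uniform in $[2\Lambda,3\Lambda]\times[0,\Lambda]$. For an end $(\xi,0,l)$ of this edge, put
\[
\eta=\frac{l-z}{x-\xi}\in[-1,1],\qquad h_1=(\xi,\eta,l+\xi\eta),\qquad h_2=(x,\eta,l+\xi\eta).
\]
Then
\begin{equation}\label{eq:gaps}
\begin{gathered}
h_1=(\xi,0,l)(0,\eta,0),\qquad h_2a^m=h_1a^m\bigl((x-\xi)/\Lambda,0,0\bigr),\\
(x,0,z)=h_2(0,-\eta,0).
\end{gathered}
\end{equation}
So the vertical segments $\{h_1a^t\}$ and $\{h_2a^t\}$, $0\leq t\leq m$, connect the vertex to the midpoint, apart from gaps of bounded size. Each edge uses four such segments. Let $P$ be the family of all the segments.

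Fix a fibre at height $t\in\{0,\dots,m\}$, and a half-open unit interval of positions. The fibre confines the first two coordinates of $h_1$ or $h_2$ to a rectangle of size $2^t\times2^{-t}$. Given $\xi,x,\eta$, exactly one integer $l$ puts the position in the interval. For each half-edge, $\eta$ has density at most $3$, and $(x,\eta)$ has density at most $3/\Lambda$. There are at most three half-edges for each $(\xi,l)$. Summing over $l$ and then over $\xi$, the expected number of segments visiting the fibre with position in the interval is at most
\[
3\cdot2^t\cdot3\cdot2^{-t}+3\cdot\Lambda\cdot(3/\Lambda)=18.
\]

Let $w$ be the power of $2$ with $m\leq w<2m$. For a given fibre, the number of visits with position in a given interval $(z-w,z]$, $z\in\Z$, is a sum of independent variables in $[0,4]$, one for each edge. Its mean is at most $18w$. Only $O(\Lambda^4)$ such pairs of a fibre and an interval can be visited. By Chernoff's inequality and a union bound, we can fix the midpoints so that the positions have type $(w,Cw)$, with the fibres as labels.

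\medskip\noindent\textbf{Sliding.}
Apply Lemma \ref{lem:slide}, and replace each segment $p=\{ha^t\}$ by the path $t\mapsto hZ(\omega_p(t))a^t$. These paths have bounded speed, and each cell contains boundedly many of their points of integer height. So every unit ball meets boundedly many of them.

\medskip\noindent\textbf{Closing the gaps.}
Call the endpoints of these paths, and the images of the vertices of $\Gamma$ (counted once for each half-edge), \textbf{ends}. Each cell contains boundedly many ends. By \eqref{eq:gaps}, it remains to join the ends in pairs $(g,g')$, where $g$ has height $0$ or $m$, and $g'$ is at bounded distance from $gZ(s)$ for some $|s|\leq w$.

The fibre of an end is either $(0,i,j)$ with $|j|\leq1$, or $(m,i,j)$ with $0\leq i\leq3$. Attach to it the half-plane
\[
\{(i,j,\zeta)a^{-r}:\zeta\in\R,\ r\geq0\}\qquad\text{or}\qquad\{a^m(i,j,\zeta)a^r:\zeta\in\R,\ r\geq0\},
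\]
respectively. If two half-planes of the first kind come within bounded distance of each other at depth $r$, then $2^r|i-i'|$ is bounded. For the second kind, $2^r|j-j'|$ is bounded. Hence a unit ball meets boundedly many half-planes. It meets each in a set of bounded diameter in the coordinates $(\zeta,r)$.

Consider the pairs $(g,g')$ with $g$ in a given fibre. Associate to each the interval $[\zeta-w,\zeta+w]$, where $\zeta$ is the position of $g$. Each of these intervals meets $O(w)$ others. So we can greedily assign to the pairs positive integers $r=O(w)$, with intersecting intervals receiving different integers. Join $g$ to $g'$ by a bounded path to the half-plane, then the three segments
\[
(\zeta,0)\to(\zeta,r)\to(\zeta+s,r)\to(\zeta+s,0),
\]
and then a bounded path to $g'$. A bounded region of the half-plane meets boundedly many of the vertical segments, since each has its foot near its own end. It meets boundedly many of the horizontal segments by the choice of $r$.

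Now every edge of $\Gamma$ is a path of length $O(m)$, and every unit ball meets boundedly many edges and vertices. Taking shadows gives a coarse $k$-wiring of volume $O(nm)$. Its diameter is $O(m)$, because \eqref{eq:gaps} places every vertex within distance $O(m)$ of $(2\Lambda,0,0)$.
\end{proof}

\section{Lower bounds on coarse wirings}\label{sec:lb}

\subsection{Comparing cut sizes}

The following lemma replaces the sum over scales in \cite[\S5.2]{BH} by its first term. The behaviour of treewidth under coarse maps is studied in \cite{HHKL}.

\begin{lemma}\label{lem:cut}
If $\Gamma$ has a coarse $k$-wiring of volume $V$ into a graph $Y$ with degrees at most $\Delta$, then $\cut(\Gamma)\leq k(\Delta+1)(15\sep_Y(V)+1)$.
\end{lemma}

\begin{proof}
Dvo\v r\'ak and Norin \cite{DN} proved that a graph has treewidth at most $15s$ if each of its subgraphs has a balanced separation of order at most $s$. A cut set gives a balanced separation. So the image $F$ of the wiring has a tree decomposition with bags of size at most $15\sep_Y(V)+1$. For any weighting of the vertices, a tree decomposition has a bag whose removal leaves components of at most half the total weight. Hence there is a bag $S$ such that each component of $F-S$ contains the images of at most half the vertices of $\Gamma$. Remove from $\Gamma$ the vertices mapped into $S$, and one end of each edge whose walk uses an edge of $Y$ meeting $S$. This is a cut set of size at most $k(\Delta+1)|S|$.
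\end{proof}

\subsection{Separation in one-sided groups}

Every connected Lie group has $\sep(n)\lesssim n/\ln n$ \cite[\S1.2]{HMT2}. A group of polynomial growth of degree $D$ has $\sep(n)\simeq n^{1-1/D}$ \cite[Theorem 7]{HMT1}. This leaves the one-sided groups. The case of a product of a nilpotent group with a rank one symmetric space is treated in \cite{HMT2}. We give an argument for all of them, using the notation of \S\ref{sec:boxes}.

\begin{proposition}\label{prop:sep}
Let $Y$ be a net graph of a one-sided group of dimension at least $3$. Then $\sep_Y(v(R))\leq Cc(R)$ for all large $R$.
\end{proposition}

\begin{proof}
Every finite graph $\Gamma$ has a subgraph $F$ with $|F|h(F)\geq\cut(\Gamma)/4$ \cite[Proposition 2.4]{Hu}. So it suffices to find $\varepsilon>0$ such that $h(F)\leq C/R$ whenever $R$ is a large integer and $F\leq Y$ has $V\geq v(R)/\varepsilon$ vertices. The proposition follows by applying this to each $F$ with the largest admissible $R$.

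Write $\|\nabla f\|=\sum_{yy'\in EF}|f(y)-f(y')|$. By the coarea formula,
\begin{equation}\label{eq:coarea}
h(F)\sum_{y\in VF}f(y)\leq\|\nabla f\|
\end{equation}
for every $f\geq0$ supported on at most $V/2$ vertices.

Translate $Y$ so that $0$ is a median of the heights in $F$. Apply \eqref{eq:coarea} to the functions $\min\{1,\max\{0,\pm t/R\}\}$. This finishes the proof unless fewer than $V/4$ vertices have $t\geq R$ and fewer than $V/4$ have $t\leq-R$. We assume this from now on.

Let $\beta:\R\to[0,1]$ be $0$ below $-2R$, be $1$ above $-R$, and be linear in between. Let $\phi:(N,d_R)\to[0,1]$ be $1$-Lipschitz, equal to $1$ on $B_R(1,1)$, and supported in $B_R(1,2)$. For $g\in G$, define the \textbf{column}
\[
\Omega(g)=\{y:\ -R\leq t(y)\leq t(g),\ \pi(g^{-1}y)\in B_R(1,1)\},
\]
whose top is $t(g)$. Call it heavy if it contains more than $\delta V$ vertices of $F$, where $\delta$ is a small constant.

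\medskip\noindent\textbf{Case 1: no column with top $2R$ is heavy.}
For $x\in N$ put
\[
f_x(y)=\beta(t(y))\,\beta(-t(y))\,\phi\bigl(x^{-1}\pi(a^{-2R}y)\bigr).
\]
By \eqref{eq:vol}, the part of the support with $t\geq-R$ is covered by $C$ columns with top $2R$. So the support has at most $V/4+C\delta V\leq V/2$ vertices. By \eqref{eq:lip}, $f_x$ changes by at most $C/R$ along any given edge. It changes along that edge only for $x$ in a set of measure at most $Cv(R)$. Therefore
\[
\int\|\nabla f_x\|\,d\mu(x)\leq\frac{CVv(R)}R,\qquad\int\sum_yf_x(y)\,d\mu(x)\geq\frac V2\,\mu(B_R(1,1)).
\]
Integrating \eqref{eq:coarea} gives $h(F)\leq C/R$.

\medskip\noindent\textbf{Case 2: some column with top $2R$ is heavy.}
Choose a heavy column $\Omega(g)$ whose top $s\in[-R,2R]$ is an integer, with $s$ as small as possible. Put
\[
f(y)=\beta(t(y))\,\phi(\pi(g^{-1}y))\quad\text{if }t(y)\leq s+\ln R,
\]
and $f(y)=0$ otherwise. Then $\sum f\geq\delta V$.

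By \eqref{eq:filt}, conjugation by $a$ is bi-Lipschitz for $d_R$, uniformly in $R$. So the part of the support with $-R\leq t\leq s-1$ is covered by $C$ columns with top $s-1$, none of which is heavy. Next apply \eqref{eq:count} to $g^{-1}Y$. For $-1\leq j\leq\ln R$, the support has at most $Cv(R)e^{-j}$ vertices with $t-s\in[j,j+1]$. In total, it has at most $V/4+C\delta V+C\varepsilon V$ vertices. This is at most $V/2$ if $\delta$ and $\varepsilon$ are small.

The same count shows that at most $Cv(R)/R$ edges meet the support and cross the height $s+\ln R$. Along any other edge with an end $y$ in the support, \eqref{eq:lip} shows that $f$ changes by at most $C\kappa(t(y)-s)/R$. Hence
\[
\|\nabla f\|\leq\frac CR\Bigl(v(R)+V+v(R)\sum_{0\leq j\leq\ln R}\kappa(j)e^{-j}\Bigr)\leq\frac{CV}R,
\]
because the sum is bounded for both choices of $\kappa$. By \eqref{eq:coarea}, $h(F)\leq C/(\delta R)$.
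\end{proof}

\section{Completing Theorems \ref{thm:sym}, \ref{thm:ub}, \ref{thm:lb} and \ref{thm:wir}}

\begin{proof}[Proof of Theorem \ref{thm:ub}]
Let $G$ be the triangulable group quasi-isometric to $X$. A homogeneous manifold of dimension at most $2$ is quasi-isometric to one of the four exceptions. So $X$ and $G$ both have dimension at least $3$.

We first reduce to subcubic graphs. Replace each vertex $v$ of $\Gamma$ by a path with $\deg(v)+2$ vertices, and attach the edges at $v$ to distinct vertices of this path. The resulting graph $\Gamma'$ is subcubic, has no isolated vertices, and has $2n$ vertices. Map each vertex of $\Gamma$ into its path, and each edge into the union of the corresponding edge of $\Gamma'$ and the paths at its ends. Disjoint cells of $\Gamma$ go to disjoint subgraphs of $\Gamma'$. So a thick map of $\Gamma'$ gives an equally thick map of $\Gamma$.

If $G$ is nilpotent or one-sided, let $S=G$. Otherwise let $S\leq G$ be given by Lemma \ref{lem:sub}. In each case $S$ has the form required in Section \ref{sec:thick}; for nilpotent $S$, use an ideal of codimension one. There is a coarse embedding $\iota:(S,g_1)\to X$. Choose $b$ so that $\iota$ takes points at distance at most $1$ to points at distance at most $b$. Choose $T'$ so that it takes points at distance at least $T'$ to points at distance at least $T+2b+2$.

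There is a single $k$ such that, for every $\lambda$, the graph $\Gamma'$ has a coarse $k$-wiring into a net graph of $(S,g_\lambda)$ with volume at most $C_\lambda W(n)$ and diameter at most $C_\lambda W(n)/n$. For nilpotent and one-sided groups this is Theorem \ref{thm:thin}. For $\Sol_\alpha$ and $\Osc$, with their standard bases, it follows from Theorem \ref{thm:two}. Indeed, $E_i\mapsto E_i^\lambda$ then defines an automorphism of $S$ which is an isometry from $g_1$ to $g_\lambda$.

Apply Proposition \ref{prop:thick} with this $k$ and with $T'$. We obtain a $T'$-thick map $\Gamma'\to S$ of total length $O(W(n))$ and diameter $O(W(n)/n)$. Cut its edges into $O(W(n))$ pieces of length at most $1$, apply $\iota$ to the division points, and join consecutive images by geodesics. This gives a $(T+2)$-thick map of $\Gamma'$, and hence of $\Gamma$, into $X$. Since $\dim X\geq3$, a general position perturbation of size less than $1$ makes the map of $\Gamma$ a $T$-thick topological embedding. The $1$-neighbourhood of its image is covered by $O(W(n))$ balls of radius $b+2$, and its diameter is $O(W(n)/n)$.
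\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sym} and Corollary \ref{cor:osc}]
The space $X$ is quasi-isometric to the product $G$ of $\R^r$ with the solvable Iwasawa group of $M$. If $M$ has rank at least $2$, then $G$ has two linearly independent weights, so it is two-sided. If $M$ has rank one, then $G$ is one-sided, $\fn_0=\R^r$ is central and $A\fn_0=0$. The horospherical algebra $\fn_+$ has growth degree $Q$, so $D=Q+r$. Moreover $G$ is critical exactly when $M=\HH^2_\R$. Now apply Theorem \ref{thm:ub}. The corollary is Theorem \ref{thm:ub} for $X=\Osc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lb}]
Let $Y$ be a net graph of $G$. Proposition \ref{prop:sep} and the results quoted before it give, in every case,
\begin{equation}\label{eq:sepW}
\sep_Y(W(n))\leq Cn.
\end{equation}
By \cite[Proposition 1.10]{BH}, a $T$-thick embedding $\Gamma\to X$ of volume $V$ yields a coarse $k$-wiring of $\Gamma$ into $Y$ of volume at most $CV$, with $k$ and $C$ depending only on $X,Y,T,d$. Lemma \ref{lem:cut} and \eqref{eq:sepW} now give $V\geq cW(\cut(\Gamma))$. For bounded values of $\cut(\Gamma)$, this holds because $V$ is at least the volume of a unit ball. Finally, $h(\Gamma)\geq\delta$ implies $\cut(\Gamma)\geq c_\delta|\Gamma|$.
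\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wir}]
Coarse wirings can be composed with coarse embeddings of bounded degree graphs, at the cost of constant factors in $k$ and in the volume \cite[Corollary 1.16]{BH}. Suppose first that $Y$ is not quasi-isometric to $\R^2$ or $\HH^2_\R$. Then Theorem \ref{thm:thin}, Lemma \ref{lem:sub} and Theorem \ref{thm:two} give $\wir^k_Y\lesssim W$ for large $k$. So $\sep_Y(\wir^k_Y(n))\lesssim n$ by \eqref{eq:sepW}. For $\R^2$ and $\HH^2_\R$ the same inequality follows from the upper bounds $n^2$ and $\exp(n)$ of \cite[Theorem 1.19]{BH}, since the separation profiles are $n^{1/2}$ and $\ln n$ \cite{BST}. The reverse inequality is Lemma \ref{lem:cut} applied to cubic expanders. For $\HH^2_\R$ it gives $\wir^k_Y(n)\gtrsim\exp(n)$.

For the last statement we count graphs; a similar count is used for regular maps in \cite{TD}. Let $Y$ be any locally finite Cayley graph and fix $k$. Suppose a connected graph has a coarse $k$-wiring into $Y$ of volume at most $V$. We may assume that its edges go to simple paths and that its image contains the identity. There are at most $C^V$ possible images. The graph is determined up to isomorphism by the image together with a bounded amount of data at each vertex, recording how the strands and the vertices of the graph are joined there. So there are at most $C^V$ such graphs. For large even $n$ there are at least $n^{n/3}$ isomorphism types of connected cubic graphs with $n$ vertices. Hence $\wir^k_Y(n)\geq cn\ln n$.

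By Osajda \cite{Os}, some Cayley graph $Y$ of a finitely generated group contains a sequence of expanders, with $r_i\to\infty$ vertices. Choose $n_i=O(r_i/\ln r_i)$ so that $\wir^k_Y(n_i)\geq r_i$. Then $\sep_Y(\wir^k_Y(n_i))\geq c'r_i\geq c''n_i\ln n_i$.
\end{proof}

\section{Questions}

The last example loses a factor of $\ln n$ against the separation profile. We have not been able to decide whether a larger loss can occur.

\begin{question}
Let $Y$ be a bounded degree graph with unbounded separation profile. Is $\sep_Y(\wir^k_Y(n))\lesssim n\ln n$ for all large $k$?
\end{question}

Theorems \ref{thm:ub} and \ref{thm:lb} show that the worst-case volume depends on the thickness only through a constant factor. They do not compare different thicknesses for an arbitrary individual graph.

\begin{question}
Let $X$ be as in Theorem \ref{thm:ub} and let $T>1$. If a subcubic graph has a $1$-thick embedding into $X$ of volume $V$, must it have a $T$-thick embedding of volume at most $C(X,T)V$?
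\end{question}

\end{document}
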